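# A necessary and sufficient geometric condition for stochastic completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grigor'yan's volume test and its extensions are sufficient conditions on a metric measure space for the Markov processes adapted to it to be stochastically complete. We find the necessary and sufficient condition: there are sets $A_n$ of measure at most $2^n$ such that every sequence with $\sum d(x_n,x_{n+1})^2<\infty$ satisfies $x_n\in A_n$ infinitely often. When this holds, all adapted Dirichlet forms are stochastically complete, whether local or nonlocal, symmetric or not. When it fails, we construct an explosive symmetric jump process. Consequences include the optimal criterion in terms of the volume function, a sharp volume test for jumps of order $\alpha\in(1,2)$, and Grigor'yan's test for non-symmetric Dirichlet forms.

## 1. Introduction

### 1.1 Setting

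Let $(X,d)$ be an unbounded metric space with compact closed balls, and let $\mu$ be a Radon measure of full support. Fix $o\in X$. Write $B(x,r)$ for open balls, $V(r)=\mu(B(o,r))$ and $\delta=\min(d,1)$.

Dirichlet forms are meant in the sense of [MR], so they need not be symmetric. Thus $(\mathcal E,\mathcal F)$ is a densely defined nonnegative bilinear form on $L^2(Y,m)$ with closed symmetric part. Its semigroup $P_t$ and the adjoint semigroup are sub-Markovian, and the sector condition holds:
$$|\mathcal E_1(f,h)|\le K\,\mathcal E_1(f)^{1/2}\mathcal E_1(h)^{1/2}.$$
Here $\mathcal E_1=\mathcal E+\langle\cdot,\cdot\rangle$ and $\mathcal E(f)=\mathcal E(f,f)$. For symmetric forms $K=1$.

We always assume that $Y$ is a locally compact separable metric space and that the symmetric part is regular and has no killing. Then, for quasi-continuous versions,
$$\mathcal E(f)=\Gamma^c(f)(Y)+\tfrac12\iint (f(x)-f(y))^2\,J(dx,dy),$$
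where $\Gamma^c$ is the strongly local energy measure and $J$ is symmetric. The form is *stochastically complete* if $P_t1=1$ for all $t>0$.

The form **lies over $X$** if there are a continuous map $\pi:Y\to X$ with $\pi_*m\le\mu$ and a constant $M$ such that

- $\varphi\circ\pi\in\mathcal F$ and $\Gamma^c(\varphi\circ\pi)\le M\operatorname{Lip}(\varphi)^2m$ for all $\varphi\in\operatorname{Lip}_c(X)$;
- $\int_{y\in Y}\delta(\pi x,\pi y)^2J(dx,dy)\le M\,m(dx)$.

It is **adapted** if this holds with $Y=X$, $\pi=\mathrm{id}$ and $m=\mu$. Adapted forms include complete weighted manifolds, graphs with an intrinsic metric and finite balls, and the jump processes of [GHM]. The map $\pi$ also allows intrinsic pseudometrics.

### 1.2 Known results

Grigor'yan [G] proved that a complete manifold is stochastically complete if
$$\int^\infty\frac{r\,dr}{\log(e+V(r))}=\infty. \tag{1.1}$$
Sturm [S] extended this to strongly local forms. Folz [F] proved it for graphs, Huang [H] gave analytic proofs, and Huang, Keller and Schmidt [HKS] removed the side conditions other than finiteness of balls.

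For general jump processes, [GHM, MUW] reached the growth $e^{Cr\log r}$. Ding, Huang, Liu and Zhou [DHLZ] recently proved (1.1) for general symmetric forms. Extending a result of Gu, Hao, Huang and Sun [GHHS] for graphs, they also replaced $V(r)$ by the zero-order capacity
$$\operatorname{Cap}_0(B(o,r))=\inf\{\mathcal E(f):f\in\mathcal F,\ f\ge1\text{ on }B(o,r)\}.$$
For non-symmetric diffusions, the criteria in [TT, GT] impose growth conditions on the drift.

All these conditions are only sufficient. Grigor'yan's conjectured improvement $\int^\infty V/V'\,dr=\infty$ is false [BB]. Moreover, stochastic completeness of an individual manifold is not invariant under quasi-isometries [L]. We answer the question behind these tests: *exactly which metric measure spaces force stochastic completeness?*

### 1.3 New results

A **chain** is a sequence $(x_n)_{n\ge1}$ in $X$ with $\sum_n d(x_n,x_{n+1})^2<\infty$.

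**Definition.** The space $(X,d,\mu)$ is **trapping** if there are Borel sets $A_n$ with $\mu(A_n)\le2^n$ such that every chain satisfies $x_n\in A_n$ for infinitely many $n$.

The base $2$ is immaterial. Indeed, suppose sets with $\mu(A_n)\le 2^{kn}$ have this property. Put $A'_{kn}=A_n$ and let the other $A'_j$ be empty. These sets work because $(x_{kn})_n$ is a chain whenever $(x_n)$ is. Note also that every chain satisfies $d(o,x_n)=O(\sqrt n)$.

**Theorem 1.** *The following are equivalent.*

**(a)** *$X$ is trapping.*

**(b)** *There are no probability measures $\nu_n$ and constant $L$ with $\nu_n\le L4^{-n}\mu$ and $\sum_nW_2(\nu_n,\nu_{n+1})^2<\infty$, where $W_2$ is the Wasserstein distance.*

**(c)** *Every Dirichlet form over $X$ is stochastically complete.*

*If $\mu$ has no atoms, they are also equivalent to:*

**(d)** *For every symmetric Borel kernel $j\ge0$ on $X$ with $\sup_x\int d(x,y)^2j(x,y)\,\mu(dy)\le1$, the form $\frac12\iint(f(x)-f(y))^2j\,d\mu\,d\mu$ with core $\operatorname{Lip}_c(X)$ is stochastically complete.*

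*If all balls are finite sets, they are also equivalent to:*

**(e)** *Every locally finite weighted tree whose form lies over $X$ is stochastically complete.*

Thus trapping is the weakest possible hypothesis on $(X,d,\mu)$. The theorem characterizes spaces rather than individual processes. Its explosive examples are jump processes, and we do not claim necessity within the class of diffusions.

On many spaces the condition reduces to excluding a single sequence of sets. The hypothesis below holds for doubling metric spaces and for complete manifolds with Ricci curvature bounded below, with $\mu$ arbitrary.

**Corollary 2.** *Suppose that, for some $\Lambda$ and all $n$, the ball $B(o,n)$ is covered by at most $\Lambda^n$ balls of radius $1/n$. Then $X$ fails to be trapping if and only if there are Borel sets $E_n$, $n\ge n_0$, with*
$$E_n\cap E_{n+1}\ne\emptyset,\qquad \sum_n(\operatorname{diam}E_n)^2<\infty,\qquad\mu(E_n)\ge2^n. \tag{1.2}$$

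Say that every adapted form has *order $2$*. For $1<\alpha<2$, say that it has *order $\alpha$* if also $\Gamma^c=0$ and $\int_y\delta^\alpha J(dx,dy)\le M\mu(dx)$.

**Corollary 3.** *Let $\mathcal E$ have order $\alpha\in(1,2]$, and let $dV$ be the image of $\mu$ under $d(o,\cdot)$.*

*(i) If $\mathcal E$ is stochastically incomplete, there are intervals $I_n\subset[0,\infty)$, $n\ge n_0$, with*
$$I_n\cap I_{n+1}\neq\emptyset,\qquad\sum_n|I_n|^\alpha<\infty,\qquad dV(I_n)\ge2^n.$$
*Conversely, every continuous strictly increasing $V$ with $V(0)=0$ that admits such intervals is the volume function of an incomplete symmetric form of order $\alpha$ on $[0,\infty)$.*

*(ii) The form $\mathcal E$ is stochastically complete if there are disjoint bounded intervals $(a_k,b_k)$ with $a_k\to\infty$ and*
$$\sum_k\frac{(b_k-a_k)^\alpha}{\log^{\alpha-1}(e+v_k)}=\infty,\qquad v_k=\mu\{a_k<d(o,\cdot)<b_k\}.$$
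*In particular, it is stochastically complete if*
$$\int^\infty\Big(\frac r{\log(e+V(r))}\Big)^{\alpha-1}dr=\infty. \tag{1.3}$$

Part (i) is the optimal criterion in terms of $V$. In part (ii), the measure outside the chosen annuli is unrestricted. For $\alpha=2$, (1.3) is Grigor'yan's test, now with no assumption on the drift beyond those in the definition of a Dirichlet form. For $\alpha<2$ it allows the growth $\exp(r^{\alpha/(\alpha-1)})$, and this exponent is sharp.

In Section 5 we also recover the capacity test of [DHLZ], and give a trapping weighted plane on which that test fails.

**Method and credit.** From an explosion we extract measures $\nu_n$ describing where the escaping mass crosses the level $4^{-n}$ of a resolvent. We then show that consecutive measures are close in transport distance. The resolvent and its mass defect are also the starting point of [GHHS, DHLZ]. Combining Kantorovich duality with the Hopf–Lax formula follows Kuwada's lemma; see [AGS]. Testing first-order terms with $fe^{i\varphi}$ is a gauge argument, as in [MV]. The duality in Section 4 is analogous to that between modulus and measures on curves [ADS].

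## 2. Two estimates for Dirichlet forms

Fix a form over $X$. Functions on $X$ are regarded as functions on $Y$ through $\pi$. In Sections 2 and 3, $C$ denotes constants depending only on $M$ and $K$, and full support of $\mu$ is not used. Write $Df=f(x)-f(y)$ and
$$\Gamma(f)=\Gamma^c(f)+\tfrac12\int_y(Df)^2J(\cdot,dy).$$

We use the following standard facts [FOT, §§1.4, 3.2; CF, §4.3]. The space $\mathcal F_b=\mathcal F\cap L^\infty$ is an algebra, stable under Lipschitz functions vanishing at $0$. The measure $\Gamma^c(f)$ is local, obeys the Leibniz and chain rules, and does not charge level sets of $f$.

Let $G_\beta$ be the resolvent and $\hat G_\beta$ its adjoint. By [MR, Theorem I.2.13],
$$\mathcal E^\beta(f,h):=\beta\langle f-\beta G_\beta f,h\rangle\longrightarrow\mathcal E(f,h)\qquad(\beta\to\infty;\ f,h\in\mathcal F).$$
By positivity, $\beta^2\langle G_\beta f,h\rangle=\iint h(x)f(y)\,dJ_\beta$ for a measure $J_\beta$ on $Y\times Y$. Both marginals are at most $\beta m$.

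Adjoin a point $\partial$ at which all functions in $\mathcal F$ vanish. Add mass on $Y\times\{\partial\}$ and $\{\partial\}\times Y$ so that both marginals equal $\beta m$ on $Y$. Then
$$\mathcal E^\beta(f,h)=\iint h(x)\,Df\,dJ_\beta=-\iint f(y)\,Dh\,dJ_\beta,\qquad \mathcal E^\beta(f)=\tfrac12\iint(Df)^2dJ_\beta. \tag{2.1}$$
For $h,\varphi\in\mathcal F_b$, we have the identity
$$\tfrac12(h(x)+h(y))(D\varphi)^2=D(h\varphi)D\varphi-\tfrac12Dh\,D(\varphi^2).$$
Together with convergence of the symmetric parts, it gives
$$\iint(h(x)+h(y))(D\varphi)^2dJ_\beta\longrightarrow4\int h\,d\Gamma(\varphi). \tag{2.2}$$

**Lemma 4.** *For $f\in\mathcal F_b$, $\varphi\in\operatorname{Lip}_c(X)$ and $\lambda>0$,*
$$|\mathcal E(\varphi,f^2)|\le\frac C\lambda\,\mathcal E_1(f)+C\int f^2\,dN_\lambda(\varphi),$$
*where $N_\lambda(\varphi)=\lambda\Gamma^c(\varphi)+\int_y\min(|D\varphi|,\lambda|D\varphi|^2)\,J(\cdot,dy)$.*

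*Proof.* Replacing $\varphi$ by $\lambda\varphi$, we may take $\lambda=1$. Put $a=f\cos\varphi$, $b=f\sin\varphi$, $t=D\varphi$ and $\omega=\min(|t|,t^2)$. By (2.1),
$$\mathcal E^\beta(\varphi,f^2)+\mathcal E^\beta(a,b)-\mathcal E^\beta(b,a)=\iint\big(f(x)^2t-f(x)f(y)\sin t\big)\,dJ_\beta .$$
The integrand equals $f(x)^2(t-\sin t)+f(x)\,Df\,\sin t$, so its absolute value is at most $(Df)^2+3f(x)^2\omega$. Also
$$(Da)^2+(Db)^2=|D(fe^{i\varphi})|^2\le2(Df)^2+4f(x)^2\omega .$$
The sector condition gives $|\mathcal E(a,b)-\mathcal E(b,a)|\le K(\mathcal E_1(a)+\mathcal E_1(b))$. Hence
$$|\mathcal E(\varphi,f^2)|\le C\mathcal E_1(f)+C\limsup_\beta\iint f(x)^2\omega\,dJ_\beta .$$

For $k\in\mathbb Z$ let $\varphi_k=\int_0^\varphi1_{(k,k+1)}(s)\,ds$. Only finitely many of these functions are nonzero, and $\sum_k\Gamma^c(\varphi_k)\le\Gamma^c(\varphi)$. The integers cut the interval between $\varphi(x)$ and $\varphi(y)$ into at most $|t|+2$ pieces, of lengths $|D\varphi_k|\le1$. Therefore
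$$\omega/3\le\sum_k(D\varphi_k)^2\le\omega .$$
By (2.2), the last limsup is at most $12\sum_k\int f^2d\Gamma(\varphi_k)\le12\int f^2dN_1(\varphi)$. ∎

For $\phi,f\in\mathcal F_b$ with $\phi\ge0$, put
$$\mathcal D(\phi;f)=\limsup_{\beta\to\infty}\iint\phi(y)(Df)^2\,dJ_\beta .$$

**Lemma 5.** *Let $\varphi,r\in\operatorname{Lip}_c(X)$ satisfy $0\le r\le1$ and, on $X\times X$,*
$$|Dr|\le2\delta,\qquad|D\varphi|\le5(r(x)+\delta)\delta .$$
*Then for all $f\in\mathcal F_b$,*
$$|\mathcal E(\varphi,f^2)|\le\tfrac13\mathcal D(r^2;f)+C\|f\|_2^2 .$$

*Proof.* On an open set $U\subset X$ of diameter at most $\eta$, the function $\varphi$ has Lipschitz constant at most $5(\sup_Ur+\eta)$. It agrees on $U$ with a compactly supported function obeying the same Lipschitz bound. Locality of $\Gamma^c$ and $\eta\to0$ give $\Gamma^c(\varphi)\le25Mr^2m$.

Considering the cases $\delta\le r(x)$ and $\delta>r(x)$ separately, we get
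$$\min(|D\varphi|,\lambda|D\varphi|^2)\le100(1+\lambda r(x)^2)\delta^2.$$
Thus
$$N_\lambda(\varphi)\le C(1+\lambda r^2)\,m. \tag{2.3}$$

Fix $k\ge1$ and define $\chi_0,\dots,\chi_k$ on $[0,1]$ as follows. On $[0,2^{-k}]$ let $\chi_k=1$. On $[2^{-j-1},2^{-j}]$, for $j<k$, let $(\chi_j,\chi_{j+1})=(\sin\tau,\cos\tau)$, where $\tau$ increases linearly from $0$ to a right angle. All other values are zero.

Then $\sum\chi_j^2=1$, $\operatorname{Lip}\chi_j\le 2^{j+2}$, and $4^js^2\le4$ on the support of $\chi_j$. At most two of these functions are nonzero at any point, so
$$\sum_j4^{-j}\chi_j(s)^2\le4s^2+4^{-k},\qquad\sum_j4^{-j}(\chi_j(s)-\chi_j(s'))^2\le C(s-s')^2 .$$

Put $f_j=f\chi_j(r)\in\mathcal F_b$. Then $\sum f_j^2=f^2$ and $Df_j=\chi_j(r(y))Df+f(x)D(\chi_j(r))$. Since $\Gamma(r)\le Cm$, (2.1) and (2.2) give
$$\sum_j4^{-j}\mathcal E_1(f_j)\le4\mathcal D(r^2;f)+2\cdot4^{-k}\mathcal E(f)+C\|f\|_2^2 .$$
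Apply Lemma 4 to $f_j$ with $\lambda=4^j/\kappa$, where $0<\kappa<1$. Sum over $j$, use (2.3), and let $k\to\infty$. We obtain
$$|\mathcal E(\varphi,f^2)|\le C\kappa\,\mathcal D(r^2;f)+C\kappa^{-1}\|f\|_2^2 .$$
Choose $\kappa$ with $C\kappa\le1/3$. ∎

## 3. Trapping prevents explosion

**Proposition 6.** *If a form over $X$ is stochastically incomplete, there are a constant $C'$ and a random sequence $(\xi_n)$ in $X$ that is almost surely a chain, such that*
$$\mathbb E\,\varphi(\xi_n)\le C'\,2^{-n}\,\mathcal E_1(\varphi)^{1/2}\qquad(\varphi\in\operatorname{Lip}_c(X),\ n\ge1). \tag{3.1}$$

*Proof.* Since $G_11\ne1$, there is a bounded probability density $u$ with $\int u\,G_11\,dm=1-p$ for some $p>0$. Put $g=\hat G_1u$. Then $0\le g\in\mathcal F_b$ and
$$\int g\,dm=1-p,\qquad\mathcal E_1(\phi,g)=\int\phi u\,dm\quad(\phi\in\mathcal F).$$
Define $g_n=g/(1+4^ng)\in\mathcal F_b$.

**Step 1: positivity and energy.** Fix $n$. Put $\varepsilon=4^{-n}$ and $\Psi(s)=\varepsilon s/(s+\varepsilon)$, so that $g_n=\Psi(g)$. For $a,b\ge0$,
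$$\Psi(b)-\Psi(a)-\Psi'(b)(b-a)=\frac{\varepsilon^2(a-b)^2}{(a+\varepsilon)(b+\varepsilon)^2}\ge\frac{(\Psi(a)-\Psi(b))^2}\varepsilon. \tag{3.2}$$
Take $a=g(x)$ and $b=g(y)$. Multiply by $\phi(y)$, where $0\le\phi\in\mathcal F_b$, and integrate against $J_\beta$. By (2.1), in the limit,
$$\mathcal E(\phi,g_n)-\mathcal E(\phi\Psi'(g),g)\ge\varepsilon^{-1}\mathcal D(\phi;g_n).$$
Since $s\Psi'(s)\le\Psi(s)$, we have $\mathcal E(\phi\Psi'(g),g)=\int\phi\Psi'(g)(u-g)\,dm\ge-\int\phi g_n\,dm$. Hence
$$\mathcal E_1(\phi,g_n)\ge\varepsilon^{-1}\mathcal D(\phi;g_n)\ge0. \tag{3.3}$$

Next integrate (3.2) without a weight. The marginals of $J_\beta$ agree on $Y$ and $g\in L^1$, so both $Dg$ and $Dg_n$ have integral zero. Therefore
$$2\varepsilon^{-1}\mathcal E^\beta(g_n)\le\mathcal E^\beta(1-\Psi'(g),g)\longrightarrow\int(1-\Psi'(g))(u-g)\,dm\le1 .$$
As $g_n\le\min(g,\varepsilon)$, we conclude that
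$$\mathcal E(g_n)\le4^{-n},\qquad\|g_n\|_2^2\le4^{-n}. \tag{3.4}$$

**Step 2: the measures.** By (3.3), there is a positive Radon measure $\sigma_n$ on $X$ with
$$\sigma_n(\varphi)=\mathcal E_1(\varphi,g_n)\qquad(\varphi\in\operatorname{Lip}_c(X)).$$
To find its mass, write $g-g_n=h^2$ with $h=g/\sqrt{g+\varepsilon}\in\mathcal F_b$. Let $\phi_k=\min(1,(2-d(o,\cdot)/k)_+)$.

For fixed $\lambda$, we have $\int h^2dN_\lambda(\phi_k)\to0$ by dominated convergence, because $\operatorname{Lip}\phi_k\le1/k$ and $|D\phi_k|\le\delta$. Lemma 4 with $\lambda$ arbitrarily large shows that $\mathcal E(\phi_k,h^2)\to0$. So
$$s_n:=\sigma_n(X)=\lim_k\big(\mathcal E_1(\phi_k,g)-\mathcal E_1(\phi_k,h^2)\big)=p+\int g_n\,dm .$$
In particular $s_n\ge s_{n+1}\ge p$. Put $\nu_n=\sigma_n/s_n$.

We have $g_n-g_{n+1}=f_n^2$, where $f_n=\sqrt3\,g_n/\sqrt{\varepsilon+3g_n}$. The function $s\mapsto s/\sqrt{\varepsilon+3s}$ is $\varepsilon^{-1/2}$-Lipschitz on $[0,\infty)$. By (3.3) and telescoping,
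$$\mathcal D(\varphi;f_n)\le3\sigma_n(\varphi)\quad(0\le\varphi\in\operatorname{Lip}_c(X)),\qquad\sum_n\|f_n\|_2^2\le1. \tag{3.5}$$

**Step 3: transport.** Let $Q_tF(x)=\inf_z\{F(z)+\delta(x,z)^2/t\}$. Kantorovich duality [V, Theorem 5.10] states that
$$T_n:=\min_\gamma\iint\tfrac14\delta^2\,d\gamma=\sup_{F\in C_b(X)}\{\nu_n(Q_4F)-\nu_{n+1}(F)\},$$
where $\gamma$ runs over couplings of $\nu_n$ and $\nu_{n+1}$.

It suffices to take $0\le F\in C_c(X)$. Indeed, after normalizing $\inf F=0$, we have $Q_4(F\phi_k)=Q_4F$ on $B(o,k-1)$, and dominated convergence applies.

For such $F$ and $t\ge1$, the infimum defining $Q_tF$ is attained, $Q_tF$ is Lipschitz, and $0\le Q_tF\le\min(F,1)$. Put
$$\varphi=Q_1F,\qquad R=\varphi-Q_2F,\qquad S=\varphi-Q_4F,$$
so that $0\le R\le S\le\varphi\le1$.

If $z$ is a minimizer for $\varphi(x)$, using it in $Q_2F(x)$ gives $\delta(x,z)^2\le2R(x)$. Using it in $\varphi(y)$ gives, with $\delta=\delta(x,y)$,
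$$\varphi(y)-\varphi(x)\le\sqrt{8R(x)}\,\delta+\delta^2. \tag{3.6}$$
The inequality $(a+b)^2/4\le a^2/2+b^2/2$ gives $Q_4F(x)\le Q_2F(y)+\delta^2/2$. Combining this with (3.6),
$$R(y)\le S(x)+\sqrt{8S(x)}\,\delta+\tfrac32\delta^2\le\big(\sqrt{S(x)}+\sqrt2\,\delta\big)^2 .$$
Consequently the function
$$r(x)=\sup_y\big\{\sqrt{R(y)}-\sqrt2\,\delta(x,y)\big\}$$
satisfies $\sqrt R\le r\le\sqrt S$ and $|Dr|\le\sqrt2\,\delta$. Applying (3.6) in both directions gives $|D\varphi|\le\sqrt8\,r(x)\delta+5\delta^2$. So Lemma 5 applies, and with (3.5) it yields
$$\sigma_n(\varphi)-\sigma_{n+1}(\varphi)=\mathcal E_1(\varphi,f_n^2)\le\sigma_n(r^2)+C\|f_n\|_2^2\le\sigma_n(S)+C\|f_n\|_2^2 .$$
Equivalently, $\sigma_n(Q_4F)-\sigma_{n+1}(\varphi)\le C\|f_n\|_2^2$. Divide by $s_n$, and use $0\le\varphi\le F$ and $s_n\ge s_{n+1}\ge p$. This gives $T_n\le Cp^{-1}\|f_n\|_2^2$, so $\sum T_n<\infty$.

**Step 4: the chain.** Glue optimal couplings into a Markov sequence $(\xi_n)$ with marginals $\nu_n$. Then $\mathbb E\sum\delta(\xi_n,\xi_{n+1})^2<\infty$. Almost surely only finitely many steps have length at least $1$, so $(\xi_n)$ is a chain. Finally, (3.1) follows from the sector condition, (3.4) and $s_n\ge p$. ∎

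**Proof of (a)⇒(c).** Suppose that a form over $X$ is incomplete, and let $A_n$ be any Borel sets with $\mu(A_n)\le2^n$. Put
$$A_n'=A_n\cap B(o,n),\qquad\varphi_n=\min\big(1,\ n\,d(\cdot,X\setminus A_n')\big).$$
Then $\varphi_n\in\operatorname{Lip}_c(X)$ vanishes off $A_n$, and $|D\varphi_n|\le n\delta$. Since $\pi_*m\le\mu$, we get $\mathcal E_1(\varphi_n)\le(1+2Mn^2)2^n$.

By (3.1), $\sum\mathbb E\varphi_n(\xi_n)<\infty$. So some realization $(\xi_n)$ is a chain with $\varphi_n(\xi_n)<1$ for all large $n$. For these $n$ choose $x_n\notin A_n'$ with $d(x_n,\xi_n)<1/n$, and choose the remaining $x_n$ arbitrarily.

Then $(x_n)$ is a chain, so $x_n\in B(o,n)$ for large $n$. Hence $x_n\notin A_n$ for all large $n$, and $X$ is not trapping. ∎

**Proof of (a)⇒(b).** Given measures as in (b), gluing optimal couplings produces a random chain with $\mathbb P(\xi_n\in A_n)\le L2^{-n}$. By Borel–Cantelli, this contradicts trapping. ∎

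Clearly (c) implies (d) and (e).

## 4. Without trapping, some process explodes

Assume that $X$ is not trapping. We show that (b) and (c) fail, and that (d) and (e) fail under their respective hypotheses.

### Step 1: a well-spread random chain

Choose sets $Z_n\subset X$ that are finite in every ball, and Borel partitions $\{U_n(z):z\in Z_n\}$ of $X$. We require each cell $U_n(z)$ to have positive measure and to lie within distance $1/(2n)$ of $z$. The Voronoi cells of a maximal $1/(2n)$-separated set will do. If balls are finite, take $Z_n=X$ and singleton cells.

With $z_0=o$, let
$$\mathcal K_L=\Big\{(z_n)\in\prod_{n\ge1}Z_n:\ \sum_{n\ge1}d(z_{n-1},z_n)^2\le L\Big\}.$$
This set is compact: it is closed, and each coordinate ranges over a finite set.

**Claim.** *For some $L$ there is a probability measure $\mathbb P$ on $\mathcal K_L$ with*
$$\mathbb P(z_n=z)\le L4^{-n}\mu(U_n(z))\qquad(n\ge1,\ z\in Z_n). \tag{4.1}$$

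Suppose not, and fix $L$. The probability measures on $\mathcal K_L$ form a weakly compact set, so finitely many of the constraints (4.1) are already inconsistent. The vectors formed by their left sides make up a compact convex set. Separate it from the closed convex set of all real vectors satisfying those constraints.

After normalization, this gives numbers $c_{n,z}\ge0$, finitely many of them nonzero, with
$$\sum_{n,z}c_{n,z}\,4^{-n}\mu(U_n(z))\le\frac1L,\qquad\sum_nc_{n,z_n}\ge1\ \text{ on }\mathcal K_L .$$
If $\mathcal K_L$ is empty, take $c=0$.

Put $h_n^L=\sum_zc_{n,z}1_{U_n(z)}$ and $h_n=\sum_{i\ge1}h_n^{2^i}$. Then $\int h_n\,d\mu\le4^n$. Since $h_n$ is constant on cells of positive measure, it is finite everywhere.

If $(x_n)$ is a chain, the centres of the cells containing the $x_n$ form an element of $\mathcal K_L$ for all large $L$. Hence $\sum_nh_n(x_n)=\infty$. So $x_n\in A_n:=\{h_n\ge2^{-n}\}$ infinitely often, while $\mu(A_n)\le8^n$. By the change of base in §1.3, $X$ is trapping. This contradiction proves the Claim.

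Let
$$\nu_n=\sum_z\mathbb P(z_n=z)\,\frac{\mu|_{U_n(z)}}{\mu(U_n(z))}.$$
Then $\nu_n\le L4^{-n}\mu$, and $W_2(\nu_n,\nu_{n+1})^2\le\mathbb E\,(d(z_n,z_{n+1})+1/n)^2$ is summable. Thus **(b) fails**.

### Step 2: a weighted tree

Choose $\rho_n\to\infty$ so slowly that $\sum4^{-n}V(\rho_n+1)<\infty$. By (4.1), almost surely $d(o,z_n)\ge\rho_n$ for all large $n$. Condition $\mathbb P$ on an event of positive probability on which $z_1$ is constant and this inequality holds from a fixed index onwards. Then (4.1) persists with a larger constant $L'$.

Let $\mathbb T$ be the tree of initial segments $v=(z_1,\dots,z_n)$ of probability $q_v>0$. Write $|v|=n$ and $U_v=U_n(z_n)$, and call the root $v_1$. Each level is finite, and each bounded subset of $X$ meets $U_v$ for only finitely many $v$.

For $|v|=n\ge2$, give the edge from $v$ to its parent the length and conductance
$$\ell_v=d(z_{n-1},z_n)+\frac1{n-1},\qquad b_v=\kappa\,2^nq_v,$$
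where $\kappa>0$ is chosen below. Write $\ell_{vv'}$ and $b_{vv'}$ for these quantities on the edge $v\sim v'$. Then
$$d\le\ell_{vv'}\ \text{ on }U_v\times U_{v'},\qquad\ell_v\le\sqrt L+1,\qquad\sum_{v\ne v_1}q_v\ell_v^2<\infty .$$

Define vertex masses by $m_v=\sum_{v'\sim v}b_{vv'}\ell_{vv'}^2$. The probabilities of the children of $v$ sum to $q_v$, so $m_v\le3\kappa(\sqrt L+1)^22^{|v|}q_v$.

Choose $\kappa$ with $3\kappa(\sqrt L+1)^2L'\le1$. By (4.1), the vertices of level $n$ with a given cell $U$ have total mass at most $2^{-n}\mu(U)$. Hence
$$\sum_v\frac{m_v}{\mu(U_v)}1_{U_v}\le1. \tag{4.2}$$

The potential $2^{-|v|}$ drives the current $\kappa q_v$ from the parent of $v$ to $v$. Therefore
$$\sum_{v'\sim v}b_{vv'}\big(2^{-|v|}-2^{-|v'|}\big)=\kappa1_{\{v=v_1\}},\qquad\sum_v2^{-|v|}m_v=3\kappa\sum_{v\neq v_1}q_v\ell_v^2<\infty. \tag{4.3}$$

### Step 3: realizing the tree over $X$

We choose $(Y,m,\pi)$ and disjoint Borel sets $E_v\subset\pi^{-1}U_v$ with $m(E_v)=m_v$.

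If balls are finite, take $Y=\mathbb T$ with masses $m_v$, $\pi(v)=z_{|v|}$ and $E_v=\{v\}$. Then $\pi_*m\le\mu$ by (4.2).

If $\mu$ has no atoms, take $Y=X$ and $m=\mu$. In all remaining cases take $Y=X\times[0,1]$, the product of $\mu$ with Lebesgue measure, and the projection $\pi$. In these last two situations $m$ has no atoms and $\pi_*m=\mu$. The locally finite family $\{\pi^{-1}U_v\}$ generates a countable Borel partition of its union. By (4.2), each piece $H$ contains disjoint subsets of measures $m(H)m_v/\mu(U_v)$, one for each of the finitely many $v$ with $H\subset\pi^{-1}U_v$. Let $E_v$ be the union of the subsets assigned to $v$.

In every case, define
$$j=\sum_{(v,v'):\,v\sim v'}\frac{b_{vv'}}{m_vm_{v'}}1_{E_v\times E_{v'}},\qquad\mathcal E(f)=\tfrac12\iint(Df)^2j\,dm\,dm .$$
By the definition of $m_v$, we have $\int d(\pi x,\pi y)^2j(x,y)\,m(dy)\le1$.

The total rate $k(x)=\int j(x,y)\,m(dy)$ is locally bounded, and $\mathcal E(f)\le2\int f^2k\,dm$. The form is closed on its maximal domain by Fatou's lemma. Let $\mathcal F$ be the closure of $C_c(Y)$. It contains all compactly supported $L^2$ functions, and $\operatorname{Lip}_c(X)$ is a core when $Y=X$. We obtain a symmetric regular Dirichlet form over $X$.

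### Step 4: explosion

Let $w=\sum_v2^{-|v|}1_{E_v}$. By (4.3), $w\in L^1\cap L^2$. The functions $(w-2^{-N})_+$ have compact support, and
$$\mathcal E\big(\min(w,2^{-N})\big)=\sum_{|v|>N}b_v4^{-|v|}=\kappa2^{-N}.$$
Hence $w\in\mathcal F$.

By (4.3), $\mathcal E(w,f)=\langle h,f\rangle$ with $h=\kappa1_{E_{v_1}}/m_{v_1}$. This holds first for compactly supported $f$, and then for all $f\in\mathcal F$ by density. Thus $w=G_1(w+h)$.

If the form were stochastically complete, the symmetric operator $G_1$ would preserve integrals. But $\int h\,dm=\kappa>0$. So the form is incomplete, and Theorem 1 is proved. ∎

*Remark.* The explosive kernel in (d) can be made strictly positive. Add $\eta(x)\eta(y)$, where $\eta>0$ and $\eta\,(1+d(o,\cdot))^2$ is bounded and integrable. This leaves $\mathcal F$ unchanged and changes $h$ by a bounded integrable function of integral zero, so Step 4 still applies. Finally, multiply the kernel by a small constant.

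## 5. Consequences

**Proof of Corollary 2.** Suppose that (1.2) holds and $\mu(A_n)\le2^n$. For large $n$ choose $x_n\in E_{2n}\setminus A_n$. Then
$$d(x_n,x_{n+1})\le\operatorname{diam}E_{2n}+\operatorname{diam}E_{2n+1}+\operatorname{diam}E_{2n+2}.$$
So $(x_n)$ is a chain, and $X$ is not trapping.

Conversely, suppose that $X$ is not trapping. Let $A_n$ be the union of those balls of the $n$th cover that have measure less than $2^n$. Then $\mu(A_n)\le(2\Lambda)^n$. By the change of base, some chain has $x_n\in B(o,n)\setminus A_n$ for all large $n$. Each such $x_n$ lies in a ball $B_n$ of radius $1/n$ with $\mu(B_n)\ge2^n$. Take $E_n=B_n\cup\{x_{n+1}\}$. This proof does not use full support of $\mu$. ∎

**Proof of Corollary 3.** (i) Let $X'=([0,\infty),|s-t|^{\alpha/2},dV)$. This space satisfies the covering hypothesis of Corollary 2.

The form lies over $X'$ through $\pi=d(o,\cdot)$. The only point to check is that $\varphi\circ\pi\in\mathcal F$ when $\alpha<2$ and $\varphi$ is compactly supported and $\alpha/2$-Hölder. The averages $\varphi_\eta(s)=\eta^{-1}\int_s^{s+\eta}\varphi$ are Lipschitz, converge uniformly to $\varphi$, and have uniformly bounded supports and Hölder norms. So $\varphi_\eta\circ\pi$ has bounded energy and converges in $L^2$, and its limit lies in $\mathcal F$.

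If $\mathcal E$ is incomplete, Section 3 shows that $X'$ is not trapping. The convex hulls of the sets from Corollary 2 are the required intervals. For the converse, apply Corollary 2 and Section 4 to $X'$.

(ii) Suppose that intervals $I_n$ as in (i) exist. They leave every bounded set, and their union is connected. So they cover $(a_k,b_k)$ for all large $k$.

At most $\log_2^+v_k$ of them are contained in $(a_k,b_k)$. Among the others, we need only the one reaching furthest inwards from each endpoint. Hölder's inequality gives
$$\sum_n|I_n\cap(a_k,b_k)|^\alpha\ge\frac{(b_k-a_k)^\alpha}{(2+\log_2^+v_k)^{\alpha-1}} .$$
The sum of the left sides over $k$ is at most $\sum_n|I_n|^\alpha<\infty$, a contradiction. Taking $(a_k,b_k)=(2^k,2^{k+1})$ gives (1.3). ∎

For sharpness, let $V(r)=e^{r^\gamma}-1$ and $I_n=[n^{1/\gamma},(n+1)^{1/\gamma}]$. Then $dV(I_n)\ge2^n$, and $\sum|I_n|^\alpha<\infty$ exactly when $\gamma>\alpha/(\alpha-1)$.

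**The capacity test.** The criterion of [DHLZ] depends on the form as well as on the space, but it too follows from Proposition 6. Let $\mathcal E$ be symmetric and incomplete. Put
$$c(t)=\log\big(e+\operatorname{Cap}_0(\pi^{-1}B(o,t))\big),\qquad t_n=\sup\{t\ge0:c(t)\le n\}.$$
By (3.3), (3.4) and Cauchy–Schwarz,
$$\sigma_n(B(o,t_n))\le2^{-n}e^{n/2}+\int g_n\,dm\longrightarrow0.$$
Hence $\mathbb P(d(o,\xi_n)\ge t_n)\to1$.

By Hardy's inequality, $\sum(d(o,\xi_n)/n)^2<\infty$ almost surely. Taking expectations on an event of positive probability where this sum is bounded, we get
$$\infty>\sum_n\frac{t_n^2}{n^2}\ge\int_0^\infty2t\sum_{n\ge c(t)}n^{-2}\,dt\ge\int_0^\infty\frac{t\,dt}{c(t)} .$$

**An example beyond the volume and capacity tests.** In $\mathbb R^2$ let $S_k=[0,k^3]\times[2k,2k+1]$, and let $S_k'$ be its $\frac14$-neighbourhood. Let $\Phi$ be any continuous function with $\Phi\ge|x|$ everywhere, $\Phi=|x|$ off $\bigcup S_k'$, and $\Phi\ge k^3$ on $S_k$. Put $\mu=e^\Phi dx$.

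This space is trapping. Sets as in (1.2) would lie in balls of radius $O(\sqrt n)$ about the origin, whose parts outside $\bigcup S_k'$ have measure $e^{O(\sqrt n)}$. So for large $n$, the part of $E_n$ inside $\bigcup S_k'$ would have measure at least $2^{n-1}$. The sets $S_k'$ are at mutual distance at least $\frac12$, while consecutive $E_n$ intersect and their diameters tend to zero. These parts would therefore eventually lie in a single $S_k'$, which has finite measure. This is impossible, so every form over this space is stochastically complete.

Now consider $\mathcal E(f)=\int|\nabla f|^2d\mu$. On each half-line $[0,\infty)\times\{y\}$ with $y\in[2k,2k+1]$, we have $\int e^{-\Phi}\le(k^3+1)e^{-k^3}$. Cauchy–Schwarz along these half-lines gives
$$\operatorname{Cap}_0(B(0,2k+2))\ge\frac{e^{k^3}}{k^3+1}.$$
So the capacity test fails, and so does (1.1). Both also fail for every other Lipschitz radial function, since its sublevel sets contain Euclidean balls of comparable radius.
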